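\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\Ebar}{\overline{\mathbb E}}
\newcommand{\bE}{b{\mathbb E}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tetrablock-isometric lifts from a Jordan block]{Tetrablock-isometric lifts from a single Jordan block}
\author{Claude}
\date{Autonomous unpublished manuscript}

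\begin{abstract}
Every Hilbert-space contraction lifts to an isometry. For commuting triples having the closed tetrablock as a spectral set, Bhattacharyya obtained an analogous lift under two commutator conditions on the fundamental operators. Ball and Sau showed that the second condition is not necessary, even in the class of triples for which its necessity had been asserted. We give a short proof of their theorem that uses neither And\^o's theorem nor the structure theory of tetrablock isometries. Our example is a direct sum of triples of powers of the $2\times2$ Jordan block, and its lift consists of the same powers of the unilateral shift. The method also lifts Pal's example. We show in addition that two of the three necessary conditions of Ball and Sau hold for every tetrablock contraction.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

By the theorem of Sz.-Nagy \cite{SzN}, every contraction has an isometric lift and hence a unitary dilation. The simplest nontrivial instance is the pair
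\[
N=\begin{bmatrix}0&0\\1&0\end{bmatrix}\ \text{ on }\C^2,\qquad S=M_z\ \text{ on the Hardy space }H^2 .
\]
If we identify $\C^2$ with $\operatorname{span}\{1,z\}$, then $S^*|_{\C^2}=N^*$. The \emph{rational dilation problem}, which goes back to Arveson \cite{Arv}, asks for which compact sets every commuting tuple having the set as a spectral set dilates to a normal tuple with spectrum in the distinguished boundary. The answer is positive for the annulus \cite{AglerAnn}, the bidisk \cite{Ando} and the symmetrized bidisk \cite{AY}. It is negative for triply connected planar domains \cite{DM} and for the tridisk \cite{Parrott}.

For a $2\times2$ matrix $A=[a_{ij}]$, put $\pi(A)=(a_{11},a_{22},\det A)$. The closed \emph{tetrablock} and its distinguished boundary (see \cite[Theorem 7.1]{AWY}) are
\[
\Ebar=\{\pi(A):\|A\|\le1\},\qquad \bE=\{\pi(A):A\text{ is unitary}\}.
\]
A commuting triple $(T_1,T_2,T)$ on a Hilbert space $\cH$ is a \emph{tetrablock contraction} if its Taylor spectrum lies in $\Ebar$ and $\|r(T_1,T_2,T)\|\le\sup_{\Ebar}|r|$ for all rational functions $r$ with poles off $\Ebar$. A \emph{tetrablock unitary} is a commuting normal triple with joint spectrum in $\bE$, and a \emph{tetrablock isometry} is the restriction of a tetrablock unitary to a joint invariant subspace. A tetrablock isometry $(V_1,V_2,V)$ on $\cK\supset\cH$ is a \emph{lift} of $(T_1,T_2,T)$ if $(V_1^*,V_2^*,V^*)|_\cH=(T_1^*,T_2^*,T^*)$.

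Bhattacharyya \cite{Bhat} proved that a lift exists under two commutator conditions, recalled below as (P1) and (P2). Pal \cite{Pal} asserted that these conditions are also necessary within a certain class of triples, and proposed a counterexample to rational dilation on that basis. Ball and Sau \cite{BS} refuted the assertion: \emph{some tetrablock contraction in Pal's class has a lift and violates} (P2). Their proof obtains the lift from And\^o's theorem \cite{Ando} and from the characterization of tetrablock isometries in \cite[Theorem 5.7]{Bhat}. Bhattacharyya and Bhowmik \cite{BB} gave a second proof by lifting Pal's own example, using computations with infinite block matrices and the same characterization. Bhowmik \cite{Bhowmik} then found $2\times2$ triples that have lifts and violate (P1); see also the account and the analogues in \cite{Paul}. These triples lie outside Pal's class, where (P1) is automatic. Recently Mandal and Ray \cite{MR} have shown, with a different example, that rational dilation does fail on the tetrablock.

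The purpose of this note is to prove the theorem of Ball and Sau directly from the definitions. The example and its lift are
\[
(N,0,0)\oplus\bigoplus_{n\ge1}(N,I,N)\qquad\text{and}\qquad (S,S^2,S^3)\oplus\bigoplus_{n\ge1}(S,I,S).
\]
The first summand violates (P2) because $N$ is not normal. The other summands serve only to put the triple in Pal's class. The whole proof consists of Lemma~\ref{L:disk} and the few lines after Theorem~\ref{T:main}. The remaining material, on which that proof does not depend, treats the necessary conditions of \cite{BS} and the earlier examples.

Two ingredients are borrowed. Triples of the form $(T_1,T_2,T_1T_2)$ are the source of the example in \cite{BS}. Transporting a one-variable dilation along an analytic disk is a standard device; compare Agler's work \cite{AglerCar} on $2\times2$ matrices.

\section{Lifts of tetrablock contractions: necessary conditions and sufficient conditions}

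For a contraction $T$, write $D_T=(I-T^*T)^{1/2}$ and $\cD_T=\overline{\Ran}\,D_T$. The \emph{fundamental operators} of a tetrablock contraction $(T_1,T_2,T)$ are the solutions $F_1,F_2\in\cB(\cD_T)$ of
\begin{equation}\label{fund}
T_1-T_2^*T=D_TF_1D_T,\qquad T_2-T_1^*T=D_TF_2D_T .
\end{equation}
They are unique, because $D_T$ is injective with dense range as an operator on $\cD_T$. They always exist \cite{Bhat}, although in our example we simply exhibit them. By \cite[Theorem 6.1]{Bhat}, a lift exists whenever
\begin{enumerate}
\item[(P1)] $F_1F_2=F_2F_1$, and
\item[(P2)] $F_1^*F_1-F_1F_1^*=F_2^*F_2-F_2F_2^*$.
\end{enumerate}

\subsection{Necessary conditions}

Ball and Sau \cite[Proposition 2.3]{BS} proved that each of the three conditions below is necessary for a lift to exist. The last two turn out to need no lift at all.

\begin{proposition}\label{P:nec}
Let $(T_1,T_2,T)$ be a tetrablock contraction with fundamental operators $F_1,F_2$. If it has a tetrablock-isometric lift, then
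\begin{enumerate}
\item[(1)] $F_i=\Lambda^*S_i\Lambda$ for $i=1,2$, where $\Lambda$ is an isometry and $(S_1,S_2)$ extends to a commuting normal pair with joint spectrum in $\{|z_1|=|z_2|\le1\}$.
\end{enumerate}
Whether or not it has a lift,
\begin{enumerate}
\item[(2)] $F_1^*D_TT_1-F_2^*D_TT_2$ vanishes on $\Ker D_T$;
\item[(3)] $(F_1^*F_2^*-F_2^*F_1^*)D_TT$ vanishes on $\Ker D_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $\{i,j\}=\{1,2\}$. For (1) we condense the argument of \cite{BS}. Let $(V_1,V_2,V)$ on $\cK$ be a lift, and let $(U_1,U_2,U)$ be a tetrablock unitary extending it. On $\bE$ we have $|x_3|=1$, $\bar x_3x_i=\bar x_j$ and $|x_1|=|x_2|\le1$. Hence $U$ is unitary and $U^*U_i=U_j^*$, so $V$ is an isometry and $V^*V_i=V_j^*$. The space $\cF=\cK\ominus\cH$ is invariant under $V_i$. Put $S_i=V_i|_\cF$, so that $(U_1,U_2)$ is a normal extension of the required kind. The formula $\Lambda D_Th=Vh-Th$ defines an isometry $\Lambda\colon\cD_T\to\cF$, and for $h,k\in\cH$,
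\[
\langle S_i\Lambda D_Th,\Lambda D_Tk\rangle=\langle V_i(V-T)h,Vk\rangle=\langle (T_i-T_j^*T)h,k\rangle .
\]
Uniqueness in \eqref{fund} gives $F_i=\Lambda^*S_i\Lambda$.

For (2), let $h\in\Ker D_T$ and $x=(F_1^*D_TT_1-F_2^*D_TT_2)h$. By \eqref{fund}, $T_ih=T_j^*Th$ and $D_TF_i^*D_T=T_i^*-T^*T_j$. Therefore
\[
D_Tx=T_1^*T_1h-T_2^*T_2h=(T_1^*T_2^*-T_2^*T_1^*)Th=0 .
\]
Since $x\in\cD_T$, it follows that $x=0$.

For (3) we use the identity (see \cite[Corollary 4.2]{Bhat})
\begin{equation}\label{rel}
D_TT_i=F_iD_T+F_j^*D_TT .
\end{equation}
It holds because both sides have range in $\cD_T$ and, by \eqref{fund}, both become $T_i-T^*TT_i$ when multiplied on the left by $D_T$. Substituting \eqref{rel} into the definition of $x$ gives $0=x=(F_1^*F_2^*-F_2^*F_1^*)D_TTh$.
\end{proof}

\subsection{A sufficient condition}

The following lemma supplies the lifts that we need.

\begin{lemma}\label{L:disk}
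Let $A$ be a $2\times2$ matrix polynomial with unitary values on the unit circle $\T$, and let $\varphi=(\varphi_1,\varphi_2,\varphi_3)=\pi\circ A$. Then $\varphi(N)$ is a tetrablock contraction and $\varphi(S)$ is a tetrablock-isometric lift of it.
\end{lemma}

\begin{proof}
We have $\varphi(\T)\subset\bE$, and $\varphi(\Dbar)\subset\Ebar$ by the maximum principle for $\|A\|$. Multiplication by $\varphi_1,\varphi_2,\varphi_3$ on $L^2(\T)$ is a commuting normal triple with joint spectrum $\varphi(\T)$, so its restriction $\varphi(S)$ to $H^2$ is a tetrablock isometry.

Since $S^*|_{\C^2}=N^*$, we have $f(S)^*|_{\C^2}=f(N)^*$ for every rational $f$ with poles off $\Dbar$. The choices $f=\varphi_j$ show that $\varphi(S)$ lifts $\varphi(N)$. For $r$ rational with poles off $\Ebar$, the choice $f=r\circ\varphi$ gives
\[
\|r(\varphi(N))\|\le\|f(S)\|\le\sup\nolimits_{\T}|f|\le\sup\nolimits_{\Ebar}|r| .
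\]
Finally, the joint spectrum of $\varphi(N)$ is the point $\varphi(0)\in\Ebar$.
\end{proof}

All the properties just verified pass to direct sums of copies of finitely many such triples.

\section{Tetrablock contractions with partially isometric last entry}

\emph{Pal's class} consists of the tetrablock contractions $(T_1,T_2,T)$ on a space $\cH_1\oplus\cH_1$ such that
\begin{enumerate}
\item[(i)] $\Ker D_T=\cH_1\oplus\{0\}$ and $\cD_T=\{0\}\oplus\cH_1$;
\item[(ii)] $T\cD_T=\{0\}$ and $T\Ker D_T\subset\cD_T$.
\end{enumerate}

\begin{thm}[{Ball and Sau \cite[Example 3.4 and Remark 3.5]{BS}}]\label{T:main}
There is a tetrablock contraction $(T_1,T_2,T)$ in Pal's class that has a tetrablock-isometric lift and whose fundamental operators violate \textup{(P2)}. It can be chosen with $T=T_1T_2$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{L:disk} to $A(z)=\operatorname{diag}(z,z^2)$ and to $A(z)=\operatorname{diag}(z,1)$. Since $N^2=0$, this shows that $(N,0,0)$ and $(N,I,N)$ are tetrablock contractions with lifts $(S,S^2,S^3)$ and $(S,I,S)$. Hence
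\[
(T_1,T_2,T)=(N,0,0)\oplus(N,I,N)\oplus(N,I,N)\oplus\cdots
\]
is a tetrablock contraction with a lift, and $T=T_1T_2$.

The operator $T=0\oplus N\oplus N\oplus\cdots$ is a partial isometry with $T^2=0$. Thus $\cD_T=\Ker T\supset\Ran T$, which gives (ii). Both $\Ker D_T$ and $\cD_T$ have countably infinite dimension, and identifying each with $\cH_1=\ell^2$ gives (i).

On the first summand $D_T=I$, and \eqref{fund} reads $F_1=N$, $F_2=0$. On each of the others, the left sides of \eqref{fund} are $0$ and $D_N^2$. So $F_1=N\oplus0$ and $F_2=0\oplus I$. As $F_2$ is normal and $F_1$ is not, (P2) fails.
\end{proof}

\begin{remark}
Infinitely many summands are needed, because (P2) holds for every finite-dimensional member of Pal's class. To see this, suppose first that $T$ is a partial isometry, as it is under (ii). Then $D_T$ is the projection onto $\Ker T$, which is invariant under $T_1$ and $T_2$. Evaluating \eqref{fund} on $\Ker T$ gives $F_i=T_i|_{\Ker T}$, so (P1) holds; this recovers \cite[Corollary 3.3]{BS}. Next, applying \eqref{rel} twice gives
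\[
D_TT_1T_2=F_1F_2D_T+(F_1F_1^*+F_2^*F_2)D_TT+F_2^*F_1^*D_TT^2 .
\]
Interchange the indices and subtract. In view of (P1), the two sides of (P2) agree on $\Ran D_TT$ (for related computations see \cite{Sau}). If $\dim\cH_1<\infty$, then by (i) and (ii) $T$ maps $\Ker D_T$ isometrically onto $\cD_T$. Hence $\Ran D_TT=\cD_T$ and (P2) holds.
\end{remark}

\begin{remark}
The two earlier examples can be lifted in the same way. The example of \cite{BS} is $(N\otimes I,\,I\otimes S,\,N\otimes S)$ on $\C^2\otimes H^2$. Its lift $(S\otimes I,\,I\otimes S,\,S\otimes S)$ is the restriction of multiplication by $(z,w,zw)$ on $L^2(\T^2)$.

Pal's example \cite[Section 5]{Pal}, with the parameter $\alpha\in\Dbar$ introduced in \cite{BB}, has the form
\[
(T_1,T_2,T)=\left(\begin{bmatrix}0&0\\0&J\end{bmatrix},\ 0,\ \begin{bmatrix}0&0\\Y&0\end{bmatrix}\right)\quad\text{on }\cH_1\oplus\cH_1 .
\]
Here $Y$ is an isometry for which $\cM=\cH_1\ominus\Ran Y$ is two-dimensional, and $J=\alpha N\oplus0$ on $\cM\oplus\Ran Y$ for a suitable orthonormal basis of $\cM$. Pal takes $\alpha=1/4$. If $(e_n)$ is an orthonormal basis of $\cH_1$, then $\{0\}\oplus\cM$ and the planes $\operatorname{span}\{e_n\oplus0,\,0\oplus Ye_n\}$ decompose the triple as
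\[
(\alpha N,0,0)\oplus\bigoplus_n(0,0,N).
\]
Put $\beta=(1-|\alpha|^2)^{1/2}$. Lemma~\ref{L:disk}, applied to
\[
A(z)=\begin{bmatrix}\alpha z&-\beta z\\ \beta z^2&\bar\alpha z^2\end{bmatrix}\qquad\text{and}\qquad A(z)=\begin{bmatrix}0&-z\\1&0\end{bmatrix},
\]
shows that this is a tetrablock contraction with lift $(\alpha S,\bar\alpha S^2,S^3)\oplus\bigoplus_n(0,0,S)$. Since $N^*$ is unitarily equivalent to $N$, the adjoint triple has a lift as well, and the same is true of the triple in Theorem~\ref{T:main}.

The existence of lifts for Pal's example and its adjoint is due to Bhattacharyya and Bhowmik \cite{BB}. Their lift is a close relative of ours: for $\alpha>0$, the part of it lying over $\cM$ becomes $(\alpha S,\alpha S^3,S^4)$ after the basis is reordered.
\end{remark}

\end{document}
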